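\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\Ggl}{G.gldim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cof}{\mathcal{C}of}
\newcommand{\Fib}{\mathcal{F}ib}

\begin{document}
\title[Gorenstein cohomological dimension: a short proof]{A short proof of the finiteness criterion for Gorenstein cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

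\begin{abstract}
Let $G$ be a group and $R$ a commutative Gorenstein regular ring. Ren proved that $\Gcd_RG$ is finite if and only if $G$ has a characteristic module over $R$, if and only if $RG$ is Gorenstein regular. We give a short proof which starts from the definitions and uses only classical homological algebra. A variant of the argument removes the commutativity of $R$. The same lemmas also give the model structure on fibrant $RG$-modules and identify its homotopy category with the stable module category.
\end{abstract}

\maketitle

\section{Introduction}

Gorenstein projective dimension extends the $G$-dimension of Auslander and Bridger \cite{AB69} to arbitrary modules. For a group $G$ and a ring $R$, its value on the trivial $RG$-module $R$ is the \emph{Gorenstein cohomological dimension} $\Gcd_RG$. One expects the finiteness of this single number to control all $RG$-modules. This was established for $R=\Z$ in \cite[Theorem 2.7]{BDT09}, and for commutative rings of finite global dimension in \cite[Theorem 1.7]{ET18}. Ren \cite[Theorem 2.4]{Ren} extended it to commutative \emph{Gorenstein regular} rings, that is, rings of finite Gorenstein global dimension. Our purpose is to simplify the proof of Ren's theorem, which is Theorem \ref{thm:main} below.

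The substantial step is to pass from a \emph{characteristic module} $R\hookrightarrow\Lambda$ to all $RG$-modules. The standard device, going back to Cornick and Kropholler \cite{CK97}, is a coresolution built from the tensor powers of $\Lambda/R$. It treats the modules which have an $R$-projective syzygy, and this suffices over a field; see also \cite[Section 2]{RZ}. Over a ring of infinite global dimension more is needed. Ren invokes \cite[Proposition 2.3]{ET25}, which bounds the Gorenstein projective dimension of the $RG$-modules that are Gorenstein projective over $R$, and then argues by induction. Stergiopoulou \cite[Section 2]{Ste} works with projectively coresolved Gorenstein flat modules, and relies on their theory from \cite{SS20, DE}.

In Section 2 we avoid both the tensor powers and the transfer of Gorenstein projectivity from $R$ to $RG$. Gorenstein regularity of a ring is the vanishing of $\Ext^i(M,N)$ in high degrees for the pairs in which \emph{$M$ is injective or $N$ is projective}. Such pairs are preserved by restriction to $R$. They are also pairs for which $\Ext^i_{RG}(M,N)$ is a direct summand of $\Ext^i_{RG}(\Lambda\otimes_RM,N)$. Shapiro's lemma and dimension shifting then finish the proof, with the same bound as in \cite{Ren}. No result of Gorenstein homological algebra is quoted along the way.

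The ingredients are classical, and the simplification consists in seeing that they suffice. Lemma \ref{lem:hull} is the construction of Auslander and Buchweitz \cite{ABu89}. Lemma \ref{lem:test} is the known description of Gorenstein regular rings by the invariants silp and spli of Gedrich and Gruenberg; see \cite{GG87, BR07} and \cite[Theorem 4.1]{Emm12}. Splitting an injective module off a tensor product, or a projective module off a Hom module, is an idea from \cite{GG87, CK97}. The first splitting is used for flat dimensions in \cite[Section 2]{Ste} and \cite[Lemma 3.1]{ZD}, and the second for total acyclicity in \cite{RZ}. The implication (1)$\Rightarrow$(2) of Theorem \ref{thm:main} follows the usual lines of \cite{ET18, Ren}.

The two remaining sections are not needed for Theorem \ref{thm:main}. In Section 3 we show that the theorem holds without commutativity; see Proposition \ref{prop:nc}. We do not know an earlier reference for this. In Section 4 we apply the lemmas of Section 2 to Benson's cofibrant modules \cite{Ben97}, and recover the model structure and the equivalences of \cite[Theorem 6.3, Corollary 6.4 and Theorem 6.8]{Ren}; see Theorem \ref{thm:stable}.

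\section{Finiteness of the Gorenstein cohomological dimension}

Modules are left modules over unital rings. Let $A$ be a ring. An $A$-module is \emph{Gorenstein projective} if it is a syzygy of an acyclic complex of projectives on which $\Hom_A(-,P)$ is exact for every projective $P$. We write $\Gpd_AM$ for the least length of a resolution of $M$ by such modules, and $\Ggl(A)$ for the supremum of these numbers. The symbol $\Omega^mM$ denotes an $m$-th syzygy in any projective resolution of $M$, with $\Omega^0M=M$.

\begin{definition}
A class $\X$ of $A$-modules is \emph{admissible} if every $X\in\X$ satisfies:
\begin{enumerate}
\item[(a)] $\Ext^i_A(X,P)=0$ for all $i>0$ and all projective $P$;
\item[(b)] $X$ embeds in a projective module with cokernel in $\X$.
\end{enumerate}
\end{definition}

The Gorenstein projective modules form the largest admissible class. They clearly satisfy (a) and (b). Conversely, let $X$ lie in an admissible class. Iterate (b) and splice with a projective resolution of $X$. All syzygies of the resulting acyclic complex satisfy (a), so $\Hom_A(-,P)$ is exact on it.

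This class is closed under extensions. Indeed, let $0\to X'\to X\to X''\to0$ be exact with Gorenstein projective ends, and choose embeddings $X'\to P'$ and $X''\to P''$ as in (b). By (a) the first extends to $X$. Thus $X$ embeds in $P'\oplus P''$, and the cokernel is again an extension of Gorenstein projective modules. As $X$ also satisfies (a), these extensions form an admissible class.

Finally, by dimension shifting, a module $X$ satisfying (a) has $\Ext^{>0}_A(X,W)=0$ whenever $\pd_AW<\infty$. Taking $W=\Omega X$, we see that
\begin{equation}\label{eq:proj}
\text{a module of finite projective dimension satisfying (a) is projective.}
\end{equation}

\begin{lemma}\label{lem:hull}
Let $\X$ be an admissible class closed under extensions. If $M$ has a resolution of length $n$ by modules in $\X$, then there are exact sequences
$$0\to V\to Y\to M\to0\qquad\text{and}\qquad 0\to M\to W\to X\to0$$
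with $X,Y\in\X$, $\pd_AV<n$ and $\pd_AW\leq n$. (For $n=0$ this means $V=0$.)
\end{lemma}

\begin{proof}
The first sequence gives the second: embed $Y$ in a projective $P$ as in (b), and put $W=P/V$ and $X=P/Y$. We construct the first by induction on $n$, taking $Y=M$ if $n=0$. For $n>0$, let $0\to K\to X_0\to M\to0$ be the start of the resolution. By induction $K$ embeds in a module $V$ with $\pd_AV<n$ and $V/K\in\X$. Let $Y$ be the pushout of $V\leftarrow K\to X_0$. Then $Y/V\cong M$, and $Y\in\X$ because $Y/X_0\cong V/K$.
\end{proof}

Let us call $(M,N)$ a \emph{test pair} of $A$-modules if $M$ is injective or $N$ is projective.

\begin{lemma}\label{lem:test}
Let $m\geq0$. Then $\Ggl(A)\leq m$ if and only if $\Ext^i_A(M,N)=0$ for all $i>m$ and all test pairs $(M,N)$.
\end{lemma}

\begin{proof}
Suppose that $\Ggl(A)\leq m$. If $N$ is projective, the vanishing follows from (a) by dimension shifting along a Gorenstein projective resolution of $M$. If $M$ is injective, the embedding $M\to W$ of Lemma \ref{lem:hull} splits, so $\pd_AM\leq m$.

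For the converse it is enough to show that the class of all $m$-th syzygies is admissible. Condition (a) holds because $\Ext^i_A(\Omega^mM,P)\cong\Ext^{i+m}_A(M,P)=0$. For (b), embed $M$ in an injective module $I$. The horseshoe lemma gives an exact sequence
$$0\to\Omega^mM\to\Omega^mI\to\Omega^m(I/M)\to0,$$
and its middle term is projective because $\pd_AI\leq m$.
\end{proof}

Now let $G$ be a group and $R$ a commutative ring. We write $\otimes$ for $\otimes_R$, and let $G$ act diagonally on tensor products and Hom modules. The diagonal module $RG\otimes M$ is isomorphic to the module induced from the $R$-module $M$; see \cite[III.5]{Bro82}. Hence we have Shapiro's isomorphism
\begin{equation}\label{eq:shapiro}
\Ext^i_{RG}(RG\otimes M,N)\cong\Ext^i_R(M,N).
\end{equation}
It also follows that, for an $R$-projective $RG$-module $\Lambda$, the exact functor $\Lambda\otimes-$ preserves projective $RG$-modules.

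\begin{lemma}\label{lem:summand}
Let $R\to\Lambda$ be an $R$-split monomorphism of $RG$-modules with $\Lambda$ projective over $R$. For every test pair $(M,N)$ of $RG$-modules, $\Ext^i_{RG}(M,N)$ is a direct summand of $\Ext^i_{RG}(\Lambda\otimes M,N)$.
\end{lemma}

\begin{proof}
If $M$ is injective, the induced monomorphism $M\to\Lambda\otimes M$ splits. If $N$ is projective, the induced epimorphism $\Hom_R(\Lambda,N)\to N$ splits. In the latter case we conclude by the isomorphism
$$\Ext^i_{RG}(M,\Hom_R(\Lambda,N))\cong\Ext^i_{RG}(\Lambda\otimes M,N),$$
which is the tensor-Hom adjunction applied to a projective resolution of $M$.
\end{proof}

We can now prove \cite[Theorem 2.4]{Ren}, together with the bound of \cite[Proposition 4.4]{Ren}. A module $\Lambda$ as in (2) is called a \emph{characteristic module}.

\begin{theorem}\label{thm:main}
For a group $G$ and a commutative ring $R$ with $\Ggl(R)=d<\infty$, the following conditions are equivalent:
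\begin{enumerate}
\item $\Gcd_RG<\infty$.
\item There is an $R$-split monomorphism of $RG$-modules $R\to\Lambda$, with $\Lambda$ projective over $R$ and $\pd_{RG}\Lambda<\infty$.
\item $\Gpd_{RG}M<\infty$ for every $RG$-module $M$.
\item $\Ggl(RG)<\infty$.
\end{enumerate}
When they hold, $\Ggl(RG)\leq\Gcd_RG+d$.
\end{theorem}

\begin{proof}
The implications (4)$\Rightarrow$(3)$\Rightarrow$(1) are trivial.

(1)$\Rightarrow$(2). Lemma \ref{lem:hull} gives an exact sequence $0\to R\to\Lambda\to L\to0$ with $\pd_{RG}\Lambda\leq\Gcd_RG$ and $L$ Gorenstein projective over $RG$. Projective $RG$-modules are $R$-projective, so $\pd_RL<\infty$. By (b), $L$ is a $d$-th syzygy over $RG$, and hence over $R$. So $L$ satisfies (a) over $R$, by Lemma \ref{lem:test}. By \eqref{eq:proj}, $L$ is $R$-projective. Therefore the sequence splits over $R$, and $\Lambda\cong R\oplus L$ is $R$-projective.

(2)$\Rightarrow$(4). Put $n=\pd_{RG}\Lambda$, and let $(M,N)$ be a test pair of $RG$-modules. It is also a test pair of $R$-modules, since $RG$ is free over $R$. By Lemma \ref{lem:test} for $R$ and \eqref{eq:shapiro},
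\begin{equation}\label{eq:vanish}
\Ext^i_{RG}(F\otimes M,N)=0\qquad\text{for } i>d \text{ and } F \text{ projective}.
\end{equation}
A projective resolution $0\to F_n\to\cdots\to F_0\to\Lambda\to0$ over $RG$ splits over $R$, so it stays exact under $-\otimes M$. Dimension shifting along it gives $\Ext^i_{RG}(\Lambda\otimes M,N)=0$ for $i>n+d$. By Lemma \ref{lem:summand}, $\Ext^i_{RG}(M,N)=0$ for $i>n+d$. Hence $\Ggl(RG)\leq n+d$, by Lemma \ref{lem:test} for $RG$.

The final bound follows by using the module $\Lambda$ constructed in (1)$\Rightarrow$(2).
\end{proof}

The estimate for individual modules, from which the theorem is deduced in \cite{Ren}, now becomes a consequence of it.

\begin{corollary}[{\cite[Lemma 2.3]{Ren}}]
Let $R$ be commutative and Gorenstein regular, and let $\Lambda$ be a characteristic module. Then $\Gpd_{RG}M\leq\pd_{RG}\Lambda+\Gpd_RM$ for every $RG$-module $M$.
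\end{corollary}

\begin{proof}
For projective $N$, \eqref{eq:vanish} holds with $\Gpd_RM$ in place of $d$. So the same argument gives $\Ext^i_{RG}(M,N)=0$ for $i>\pd_{RG}\Lambda+\Gpd_RM$. By Theorem \ref{thm:main}, $\Gpd_{RG}M$ is finite. A finite Gorenstein projective dimension is at most $t$ if $\Ext^{>t}(M,-)$ vanishes on projectives \cite[Theorem 2.20]{Hol04}, and the result follows.
\end{proof}

\section{Noncommutative coefficient rings}

Commutativity was used only to form $\Lambda\otimes_RM$ and $\Hom_R(\Lambda,N)$ as $RG$-modules. Derived functors over $\Z$ can take their place, at the cost of one degree in the bound. For a $\Z G$-module $V$ and an $RG$-module $M$, we let $G$ act diagonally on $V\otimes_\Z M$ and $\Hom_\Z(V,M)$, and let $R$ act through $M$. This action is also used in \cite[Lemma 3.1]{ZD}, where a weak characteristic module is assumed to exist over a commutative base ring.

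\begin{proposition}\label{prop:nc}
Let $G$ be a group and $R$ any ring with $\Ggl(R)=d<\infty$. Then conditions {\rm(1)--(4)} of Theorem \ref{thm:main} are equivalent, and
$$\Ggl(RG)\leq\Gcd_RG+d+1.$$
\end{proposition}

\begin{proof}
Only (2)$\Rightarrow$(4) needs a new argument. Put $n=\pd_{RG}\Lambda$. Let $e\in\Lambda$ be the image of $1\in R$, and let $\rho\colon\Lambda\to R$ be an $R$-linear map with $\rho(e)=1$. The $\Z G$-module $RG\cong\Z G\otimes_\Z R$ has projective dimension at most $1$. So $\Lambda$ has a projective resolution $\mathbf F$ over $\Z G$ of length at most $n+1$. The $\Z G$-linear map $\Z\to\Lambda$, $1\mapsto e$, induces morphisms
$$M\longrightarrow\mathbf F\otimes_\Z M\qquad\text{and}\qquad\Hom_\Z(\mathbf F,N)\longrightarrow N$$
in the derived category $\mathrm D$ of $RG$, for any $RG$-modules $M$ and $N$.

The composite $M\to\mathbf F\otimes_\Z M\to\Lambda\otimes_\Z M$ is $x\mapsto e\otimes x$. It is injective, having the additive left inverse $\lambda\otimes x\mapsto\rho(\lambda)x$. So if $M$ is an injective module, it is a retract of $\mathbf F\otimes_\Z M$ in $\mathrm D$. Dually, the composite $\Hom_\Z(\Lambda,N)\to\Hom_\Z(\mathbf F,N)\to N$ is evaluation at $e$. It is surjective, since it sends $\lambda\mapsto\rho(\lambda)y$ to $y$. So if $N$ is projective, it is a retract of $\Hom_\Z(\mathbf F,N)$ in $\mathrm D$. Thus, for a test pair $(M,N)$, the group $\Ext^i_{RG}(M,N)$ is a direct summand of
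$$\Hom_{\mathrm D}(\mathbf F\otimes_\Z M,N[i])\cong\Hom_{\mathrm D}(M,\Hom_\Z(\mathbf F,N)[i]).$$

The module $\Z G\otimes_\Z M$ is induced from the $R$-module $M$. As in \eqref{eq:vanish}, it follows that $\Ext^{>d}_{RG}(F_j\otimes_\Z M,N)=0$ for each term $F_j$ of $\mathbf F$. Filtering $\mathbf F$ by degree, we see that the displayed group vanishes for $i>n+1+d$. Now apply Lemma \ref{lem:test}.
\end{proof}

\section{Cofibrant modules and stable categories}

In this section $R$ is any commutative ring. Let $B=B(G,R)$ be the $RG$-module of functions $G\to R$ with finite image. It is $R$-free \cite[Lemma 3.4]{Ben97}, and evaluation at $1$ splits the inclusion of the constants $R\to B$ over $R$. We use no other property of $B$.

Let $\Cof$ be the class of \emph{cofibrant} modules, those $M$ with $B\otimes M$ projective. Let $\Fib$ be the class of \emph{fibrant} modules, those with $\pd_{RG}(B\otimes M)<\infty$, and let $\W$ be the class of modules of finite projective dimension. We write $\underline{\Hom}$ for homomorphisms modulo those factoring through a projective, and $\underline{\Cof}$ for the resulting stable category of $\Cof$. The category $\mathrm{StMod}(RG)$ has the fibrant modules as objects, and its morphism groups are $\varinjlim_i\underline{\Hom}(\Omega^iM,\Omega^iN)$.

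The functor $B\otimes-$ is exact and preserves projectives. Hence $\Fib$ contains $\W$, is closed under direct summands, and has the two-out-of-three property for short exact sequences. In particular it is a weakly idempotent complete exact category. For the same reason, $\Cof$ contains the projectives and is closed under extensions, summands and syzygies, and every fibrant module has a cofibrant syzygy.

The next lemma is essentially \cite[Theorem 3.5]{CK97}.

\begin{lemma}\label{lem:cof}
The class $\Cof$ is admissible. Consequently it is a Frobenius category whose projective-injective objects are the projective modules.
\end{lemma}

\begin{proof}
Condition (a) follows from Lemma \ref{lem:summand}. For (b), use the exact sequence $0\to M\to B\otimes M\to(B/R)\otimes M\to0$. Its last term is cofibrant, because $B/R$ is $R$-projective and so $(B/R)\otimes(B\otimes M)$ is projective. Conditions (a) and (b) say that the projective modules are injective in $\Cof$ and that there are enough of them. There are enough projectives because $\Cof$ is closed under syzygies.
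\end{proof}

As in \cite{Ren}, we use the correspondence of Hovey and Gillespie \cite{Hov02, Gil11}. Suppose that, in a weakly idempotent complete exact category, $\W$ is a thick class and $(\mathcal Q\cap\W,\mathcal R)$ and $(\mathcal Q,\W\cap\mathcal R)$ are complete cotorsion pairs. Then there is an exact model structure with cofibrant, trivial and fibrant objects $\mathcal Q$, $\W$ and $\mathcal R$ \cite[Theorem 3.3]{Gil11}. Its homotopy category is equivalent to $\mathcal Q\cap\mathcal R$ modulo the maps factoring through $\mathcal Q\cap\W\cap\mathcal R$ \cite[Section 4]{Gil11}.

\begin{theorem}\label{thm:stable}
The pairs $(\Cof\cap\W,\Fib)$ and $(\Cof,\W)$ are complete cotorsion pairs in $\Fib$, and $\Cof\cap\W$ is the class of projective modules. For the resulting model structure, the inclusion $\Cof\subseteq\Fib$ induces triangle equivalences
$$\mathrm{Ho}(\Fib)\simeq\underline{\Cof}\simeq\mathrm{StMod}(RG).$$
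\end{theorem}

\begin{proof}
By \eqref{eq:proj}, $\Cof\cap\W$ is the class of projectives. The first pair is then a complete cotorsion pair, since $\Fib$ is closed under syzygies. By (a), $\Ext^{>0}_{RG}(\Cof,\W)=0$. For $M\in\Fib$, Lemma \ref{lem:hull} applied to $\Cof$ gives exact sequences
$$0\to V\to Y\xrightarrow{\,q\,}M\to0\qquad\text{and}\qquad0\to M\to W\to X\to0$$
with $X,Y\in\Cof$ and $V,W\in\W$. If $\Ext^1_{RG}(M,\W)=0$, the first splits and $M\in\Cof$. If $\Ext^1_{RG}(\Cof,M)=0$, the second splits and $M\in\W$. So $(\Cof,\W)$ is a complete cotorsion pair. This gives the model structure and the first equivalence.

The syzygy functor is an autoequivalence of the stable category of a Frobenius category \cite[I.2]{Hap88}. So the direct system defining morphisms in $\mathrm{StMod}(RG)$ consists of isomorphisms when $M$ and $N$ are cofibrant, and $\underline{\Cof}\to\mathrm{StMod}(RG)$ is fully faithful. Applying the horseshoe lemma with a finite projective resolution of $V$ shows that $\Omega^rq$ is an isomorphism for large $r$. Thus $M\cong Y$ in $\mathrm{StMod}(RG)$, and the functor is essentially surjective.

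In all three categories the inverse suspension is $\Omega$ and the triangles come from short exact sequences. The inclusion preserves both, so these are triangle equivalences.
\end{proof}

\end{document}
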